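\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\evocut}{{\tt EvoCut}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Eh}{\widehat{\mathbf{E}}}
\newcommand{\Ph}{\widehat{\mathbf{P}}}
\newcommand{\polylog}{\operatorname{polylog}}

\begin{document}

\title{Finding Sparse Cuts Locally by Counting Coin Flips}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\em local graph partitioning algorithm} looks for a sparse cut near a given
vertex, and its work is measured against the volume of the set it returns.
Andersen and Peres proved that, in a graph with $n$ vertices and $m$ edges, the
volume-biased evolving set process turns a target conductance $\phi$ into a set
of conductance $O(\phi^{1/2}\log^{1/2}n)$, with expected work/volume ratio
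$O(\phi^{-1/2}\log^{3/2}n)$. We give a short, self-contained proof of their
theorem, for their algorithm. In the unbiased process, a fair coin decides at
each step whether the set grows or shrinks. Under the volume bias, the expected
excess of growing steps over shrinking steps equals the expected sum of the
conductances of the sets visited. The bias multiplies the probability of any
event by at most $2m$, so over $T$ steps the expected excess is at most
$\sqrt{2T\log(2m)}$. This one inequality bounds both the conductance and the
work. It replaces the growth gauge and both martingale arguments of the original
analysis.
\end{abstract}

\section{Introduction}

A {\em local graph partitioning algorithm} is given a vertex of a large graph and
must find a set of small conductance while reading little of the graph. It is
judged in two ways. Its {\em approximation guarantee} is the conductance it
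achieves when started from a typical vertex of a set of conductance $\phi$. Its
{\em work/volume ratio} is its running time divided by the volume of its output.

The first such algorithm, due to Spielman and Teng~\cite{ST}, uses truncated
random walks. Andersen, Chung, and Lang~\cite{ACL} used personalized PageRank to
reach guarantee $O(\phi^{1/2}\log^{1/2}n)$ with ratio $O(\phi^{-1}\polylog n)$.
Andersen and Peres~\cite{AP} kept this guarantee and lowered the ratio to
$O(\phi^{-1/2}\log^{3/2}n)$ with their algorithm $\evocut$. PageRank methods have
recently matched this dependence on $\phi$~\cite{CWY,Zhou} and, in a model with
idealized linear solves, removed it~\cite{LXYZ}. These methods rest on fast linear
system solvers or accelerated optimization, and their bounds carry further
polylogarithmic or subpolynomial factors.

$\evocut$ simulates the volume-biased version of the {\em evolving set process} of
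Morris and Peres~\cite{MP}, using a coupling of Diaconis and Fill~\cite{DF}. The
analysis in~\cite{AP} starts from the {\em growth gauge}, which measures the
expected drop in the square root of the volume in one step. A multiplicative
martingale built from the gauge bounds the sum of the squared conductances. A
second martingale and the Cauchy--Schwarz inequality then bound the work. Oveis
Gharan and Trevisan~\cite{OT} removed the logarithm from the guarantee at the
price of a larger ratio; they also use the gauge, and they quote the work bound
of~\cite{AP}. A joint journal version is~\cite{AOPT}. Chan, Kwok, and
Lau~\cite{CKL} proved finer lower bounds on the gauge. To our knowledge, the
argument of~\cite{AP} has remained the simplest proof of their theorem.

In this paper, we prove the theorem by counting how often the set grows. Give a
step the sign $+1$ if it is a growing step and $-1$ if it is a shrinking step.
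Without the volume bias, the signs are independent fair coins. With it, the mean
of each sign is the conductance of the current set. But the bias has bounded
density, so it cannot move the sum of $T$ fair coins very far. This bounds the
sum of the conductances directly (Lemma~\ref{lem:boundary}). The same sum bounds
the work, because the volume bias cancels the denominator of the work/volume
ratio. Table~\ref{tab:compare} compares the two proofs. Ours quotes no result
about evolving sets, random walks, or martingales.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|p{6.1cm}p{3.3cm}|}
\hline
bound & Andersen--Peres~\cite{AP} & this paper\\
\hline
conductance & gauge inequality (quoted), multiplicative martingale, optional stopping
  & Lemma~\ref{lem:boundary}\\
work & all of the above, a second martingale, optional stopping, Cauchy--Schwarz
  & Lemma~\ref{lem:boundary}\\
overlap & coupling (quoted), escape bound (quoted), maximal inequality
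  & coupling and a union bound, both proved\\
\hline
\end{tabular}
\caption{What each proof of Theorem~\ref{thm:main} uses.}\label{tab:compare}
\end{center}
\end{table}

Several ingredients are borrowed. The algorithm, the cost of a sample path, and
the use of the coupled walk to control the overlap come from~\cite{AP}, where the
cancellation of the denominator also appears, one step at a time.
Propositions~\ref{prop:sign} and~\ref{prop:density} are forms of known
facts~\cite{MP,DF,AP}, and the escape estimate is from~\cite{ST}. The idea behind
Lemma~\ref{lem:boundary} comes from the study of the maximal variation of a
bounded martingale~\cite{MZ}. De~Meyer~\cite{DM} wrote the variation as a
covariance with a sum of centered signs, Sandomirskiy~\cite{San} combined this
with exponential moments, and Neyman~\cite{Ney} proved a bound of the same form as
ours using entropy. Our contribution is to apply this idea to evolving sets, where
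the signs are already independent and fair, and to derive both bounds from it.

We state the theorem next. Section~\ref{sec:prelim} defines the process and proves
two identities. Section~\ref{sec:partition} contains the probabilistic estimates.
Section~\ref{sec:simulate} describes $\evocut$ and completes the proof.
Section~\ref{sec:threshold}, which may be skipped, deals with a discrepancy in one
constant of~\cite{AP}.

\subsection{Main result}

Throughout, $G=(V,E)$ is a simple undirected graph on $n$ vertices, none of them
isolated, and $d(x)$ is the degree of $x$. A set $S\subseteq V$ has {\bf volume}
$\mu(S)=\sum_{x\in S}d(x)$. Its {\bf cut edges} are the edges with exactly one
endpoint in $S$, and $\partial(S)$ is their number. Its {\bf conductance} is
$\phi(S)=\partial(S)/\mu(S)$, with $\phi(\emptyset)=0$. Logarithms are natural,
and we put
\[
L:=\log\mu(V)\le 2\log n .
\]

The model of computation is the one used by the implementation in~\cite{AP}.
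Listing the neighbors of $x$ takes time $O(d(x))$. Reading a degree, sampling a
random neighbor, sampling a uniform real number, and doing arithmetic each take
constant time. The number $\mu(V)$ is known.

\begin{theorem}[Andersen and Peres {\cite[Theorem 1]{AP}}]\label{thm:main}
Let $v\in V$ and $\phi\in(0,1)$. Write $S$ for the random set returned by
$\evocut(v,\phi)$ and $w$ for the work done in that run.
\begin{enumerate}
\item The expectation of $w/\mu(S)$ is $O(\phi^{-1/2}\log^{3/2}n)$.
\item Every $A\subseteq V$ with $\phi(A)\le\phi$ and $\mu(A)\le(2/3)\mu(V)$ has a
subset $A'$ with $\mu(A')\ge\mu(A)/2$ such that, for each $v\in A'$, the following
hold simultaneously with probability at least $1/2$:
\begin{enumerate}
\item $\phi(S)=O(\phi^{1/2}\log^{1/2}n)$,
\item $\mu(S)\le(3/4)\mu(V)$,
\item $\mu(S\cap A)\ge(9/10)\mu(S)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

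We consider two probability laws on the same sequences of sets. The algorithm
samples from the biased law, and most of our calculations use the unbiased one.

\subsection{The lazy walk}

The lazy random walk stays put with probability $1/2$ and otherwise moves to a
uniformly random neighbor. Its kernel $p$ satisfies $d(x)p(x,y)=d(y)p(y,x)$. Hence
its $t$-step kernel satisfies $\sum_x d(x)p^t(x,y)=d(y)$. Let
$p(y,S)=\sum_{x\in S}p(y,x)$, and let $c_S(y)$ be the number of cut edges of $S$
at $y$. Then
\begin{equation}\label{eq:p}
p(y,S)=
\begin{cases}
1-c_S(y)/(2d(y))\ \ge 1/2 & \text{if } y\in S,\\
c_S(y)/(2d(y))\ \le 1/2 & \text{if } y\notin S.
\end{cases}
\end{equation}

\subsection{Evolving sets and their signs}

For $S\subseteq V$ and $u\in(0,1]$, let $S^u=\{y: p(y,S)\ge u\}$. A starting vertex
$v$ and a sequence of {\bf thresholds} $U_1,U_2,\ldots\in(0,1]$ determine the sets
\[
S_0=\{v\},\qquad S_{t+1}=S_t^{\,U_{t+1}}.
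\]
In the {\bf evolving set process} the thresholds are independent and uniform. We
write $\E_v$ for expectation under this law.

Define the {\bf sign} of a threshold by $\sigma(u)=+1$ for $u\le1/2$ and
$\sigma(u)=-1$ for $u>1/2$. By~\eqref{eq:p}, we have $S^u\supseteq S$ when the
sign is $+1$, and $S^u\subseteq S$ when it is $-1$.

\begin{proposition}\label{prop:sign}
For every $S\subseteq V$,
\[
\int_0^1\sigma(u)\,\mu(S^u)\,du=\int_0^1\mu(S^u\triangle S)\,du=\partial(S).
\]
\end{proposition}

\begin{proof}
The inclusions above give $\mu(S^u\triangle S)=\sigma(u)(\mu(S^u)-\mu(S))$. Since
$\sigma$ integrates to zero, the two integrals agree. By~\eqref{eq:p}, a vertex
$y$ lies in $S^u\triangle S$ for a set of $u$ of measure $c_S(y)/(2d(y))$. So the
second integral is $\sum_y c_S(y)/2=\partial(S)$.
\end{proof}

\subsection{The volume-biased process}\label{sec:coupling}

In the {\bf volume-biased process} the thresholds are chosen to keep a random
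walker inside the set. Let $X_0=v$. Given everything up to time $t$,
\begin{equation}\label{eq:step}
\text{draw } X_{t+1} \text{ from } p(X_t,\cdot),\quad
\text{then draw } U_{t+1} \text{ uniformly from } \bigl(0,\,p(X_{t+1},S_t)\bigr].
\end{equation}
If $X_t\in S_t$, then this interval is nonempty and $X_{t+1}\in S_{t+1}$. So the
process is well defined and no $S_t$ is empty. The sequence $(X_t)$ is a lazy
random walk from $v$. We write $\Ph_v$ and $\Eh_v$ for probability and expectation
under this law.

\begin{proposition}\label{prop:density}
Under $\Ph_v$, the joint density of $(U_1,\ldots,U_t,X_t)$ at $(u_1,\ldots,u_t,y)$
is $\ind(y\in S_t)\,d(y)/d(v)$, where $S_t$ is the set determined by
$u_1,\ldots,u_t$.
\end{proposition}

\begin{proof}
This is clear for $t=0$. Assume it for $t$. The density at time $t+1$ vanishes
unless $u_{t+1}\le p(y,S_t)$, that is, unless $y\in S_{t+1}$. In that case it
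equals
\[
\sum_{x\in S_t}\frac{d(x)}{d(v)}\,p(x,y)\,\frac{1}{p(y,S_t)}
=\frac{d(y)}{d(v)}\sum_{x\in S_t}\frac{p(y,x)}{p(y,S_t)}
=\frac{d(y)}{d(v)}.\qedhere
\]
\end{proof}

Summing over $y$ shows that $(U_1,\ldots,U_t)$ has density $\mu(S_t)/d(v)$. So for
every bounded measurable function $f$ of $U_1,\ldots,U_t$,
\begin{equation}\label{eq:bias}
\Eh_v[f]=\frac{\E_v[f\,\mu(S_t)]}{d(v)}.
\end{equation}
Dividing the joint density by this marginal gives, for every $A\subseteq V$,
\begin{equation}\label{eq:walker}
\Ph_v[X_t\notin A\mid U_1,\ldots,U_t]=\frac{\mu(S_t\setminus A)}{\mu(S_t)}.
\end{equation}

\section{Local partitioning by counting signs}\label{sec:partition}

Theorem~\ref{thm:main} concerns three ratios whose denominator is the volume of
the set: the conductance, the work per unit volume, and the fraction of the set
lying outside $A$. In this section we bound the expectation of each. In place of
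the work we use the {\bf cost}
\[
C_t:=d(v)+\sum_{j<t}\bigl(\partial(S_j)+\mu(S_{j+1}\triangle S_j)\bigr).
\]
Fix an integer $T\ge1$. By a {\bf stopping time} we mean a function $\tau$ of $v$
and the thresholds, with values in $\{0,\ldots,T\}$, such that the event
$\{\tau=t\}$ involves no threshold after $U_t$.

\begin{theorem}\label{thm:ratios}
For every stopping time $\tau$, vertex $v$, and set $A\subseteq V$,
\begin{align}
\Eh_v\Bigl[\,\sum_{t<T}\phi(S_t)\Bigr]&\le\sqrt{2TL},\label{eq:cond}\\
\Eh_v\Bigl[\frac{C_\tau}{\mu(S_\tau)}\Bigr]&\le1+2\sqrt{2TL},\label{eq:cost}\\
\sum_{x\in A}d(x)\,\Eh_x\Bigl[\frac{\mu(S_\tau\setminus A)}{\mu(S_\tau)}\Bigr]
&\le\frac{T\,\partial(A)}{2}.\label{eq:leak}
\end{align}
\end{theorem}

The first two bounds both come from the following lemma, which says that the
unbiased process sees few cut edges in total.

\begin{lemma}\label{lem:boundary}
Let $\beta:=d(v)^{-1}\sum_{t<T}\E_v[\partial(S_t)]$. Then $\beta\le\sqrt{2TL}$.
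\end{lemma}

\begin{proof}
Let $Z=\sigma(U_1)+\cdots+\sigma(U_T)$. By Proposition~\ref{prop:sign}
and~\eqref{eq:bias},
\[
\E_v[\partial(S_t)]=\E_v[\sigma(U_{t+1})\,\mu(S_{t+1})]=d(v)\,\Eh_v[\sigma(U_{t+1})],
\]
so $\beta=\Eh_v[Z]$. Under the unbiased law, $Z$ is a sum of $T$ independent fair
signs. Since $\mu(S_T)/d(v)\le e^L$, equation~\eqref{eq:bias} gives, for every
real $\lambda$,
\begin{equation}\label{eq:mgf}
\Eh_v[e^{\lambda Z}]\le e^L\,\E_v[e^{\lambda Z}]
=e^L(\cosh\lambda)^T\le e^{L+\lambda^2T/2}.
\end{equation}
By Jensen's inequality, $\lambda\beta\le L+\lambda^2T/2$. Taking $\lambda=\beta/T$
gives $\beta^2\le2TL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratios}]
By~\eqref{eq:bias}, $\Eh_v[\phi(S_t)]=\E_v[\partial(S_t)]/d(v)$. So the left side
of~\eqref{eq:cond} is exactly $\beta$, and Lemma~\ref{lem:boundary} applies.

For~\eqref{eq:cost}, apply~\eqref{eq:bias} to $f=\ind(\tau=t)\,C_t/\mu(S_t)$,
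taken to be $0$ when $S_t$ is empty, and sum over $t$. This gives
\[
\Eh_v\Bigl[\frac{C_\tau}{\mu(S_\tau)}\Bigr]
\le\frac{\E_v[C_\tau]}{d(v)}\le\frac{\E_v[C_T]}{d(v)}=1+2\beta .
\]
The last step uses $\E_v[\mu(S_{j+1}\triangle S_j)]=\E_v[\partial(S_j)]$, from
Proposition~\ref{prop:sign}.

For~\eqref{eq:leak}, multiply~\eqref{eq:walker} by $\ind(\tau=t)$, take
expectations, and sum over $t$. This shows that the expectation
in~\eqref{eq:leak} equals $\Ph_x[X_\tau\notin A]$. If $x\in A$ and
$X_\tau\notin A$, then one of the first $T$ steps of the walk leads out of $A$.
So the left side of~\eqref{eq:leak} is at most
\[
\sum_{t<T}\,\sum_{x\in V}\,\sum_{y\in A}d(x)\,p^t(x,y)\,p(y,V\setminus A)
=T\sum_{y\in A}d(y)\,p(y,V\setminus A)=\frac{T\,\partial(A)}{2}.\qedhere
\]
\end{proof}

\section{Simulating the process}\label{sec:simulate}

The algorithm of Andersen and Peres follows the volume-biased process until it
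meets a sparse cut or runs out of time.

\medskip\noindent
\framebox{
\begin{minipage}{0.95\textwidth}
$\evocut(v,\phi)$:
\begin{enumerate}
\item Set $T=\lfloor1/(100\phi)\rfloor$. Return $\{v\}$ if $T=0$.
\item Set $\theta=3\theta_T$, where $\theta_T=2\sqrt{L/T}$.
\item Starting from $X_0=v$ and $S_0=\{v\}$, repeat step~\eqref{eq:step} until the
first time $\tau$ at which $\phi(S_\tau)<\theta$ or $\tau=T$.
\item Return $S_\tau$.
\end{enumerate}
\end{minipage}
}
\medskip

The stopping rule printed in~\cite[Definition 2]{AP} has $\theta=\theta_T$, but
the analysis there supplies only a set of conductance below
$3\theta_T$~\cite[Theorem 2]{AP}. We therefore take $\theta=3\theta_T$ here.
Section~\ref{sec:threshold} shows that Theorem~\ref{thm:main} also holds for the
printed value.

\begin{proposition}\label{prop:work}
For $T\ge1$, $\evocut$ can be implemented so that $w=O(C_\tau\log n)$ in every run.
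\end{proposition}

We give the implementation in Section~\ref{sec:implement}, after deducing the main
theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $T=0$, then $\phi>1/100$ and the output $\{v\}$ takes constant work. All the
claims then hold with $A'=A$. So assume $T\ge1$, in which case
$1/(200\phi)\le T\le1/(100\phi)$.

Proposition~\ref{prop:work} and~\eqref{eq:cost} bound the expectation of
$w/\mu(S)$ by $O(\log n)\,(1+2\sqrt{2TL})=O(\phi^{-1/2}\log^{3/2}n)$. This is
part~1.

Let $F$ be the event that $\phi(S_t)\ge\theta$ for all $t<T$. By~\eqref{eq:cond}
and Markov's inequality,
\[
\Ph_v[F]\le\frac{\sqrt{2TL}}{T\theta}=\frac{\sqrt2}{6}<\frac14 .
\]
Outside $F$, the output has conductance less than
$\theta=O(\phi^{1/2}\log^{1/2}n)$, which is~(a).

Let $A'$ be the set of $x\in A$ with
$\Eh_x[\mu(S_\tau\setminus A)/\mu(S_\tau)]\le1/100$. The right side
of~\eqref{eq:leak} is at most $\mu(A)/200$, so $\mu(A\setminus A')\le\mu(A)/2$.
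For $v\in A'$, Markov's inequality shows that (c) fails with probability at most
$1/10$. Finally, (c) implies (b), because
\[
\mu(S)\le\tfrac{10}{9}\,\mu(A)\le\tfrac{20}{27}\,\mu(V)<\tfrac34\,\mu(V).
\]
So for $v\in A'$, all three hold with probability at least $1-1/4-1/10>1/2$.
\end{proof}

\subsection{Maintaining the cut}\label{sec:implement}

\begin{proof}[Proof of Proposition~\ref{prop:work}]
Store the current set $S$ and its set $\Gamma$ of cut edges in balanced search
trees, along with the numbers $\mu(S)$ and $\partial(S)=|\Gamma|$. Each tree
operation takes time $O(\log n)$, and initialization takes $O(d(v))$ operations.

To take a step, sort the $2|\Gamma|$ endpoints of the edges in $\Gamma$. This gives
$c_S(y)$ for each endpoint $y$, and all other vertices have $c_S(y)=0$.
By~\eqref{eq:p}, any value $p(y,S)$ can now be found in time $O(\log n)$. Draw the
next vertex and the threshold $u$ as in~\eqref{eq:step}. A vertex with $c_S(y)=0$
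does not change sides, so testing the endpoints finds $D=S^u\triangle S$. For each
$y\in D$, toggle the membership of $y$ in $S$, toggle the membership in $\Gamma$ of
every edge at $y$, and update the two numbers. This is correct because an edge
changes status exactly when just one of its endpoints is in $D$.

A step is taken only when $\phi(S)\ge\theta>0$, so $\partial(S)\ge1$ and the step
takes time $O((\partial(S)+\mu(D))\log n)$. Summing over the steps gives
$O(C_\tau\log n)$. This also covers writing the output, since $|S_\tau|\le C_\tau$.
\end{proof}

\section{The printed stopping threshold}\label{sec:threshold}

The proof of Theorem~\ref{thm:main} is complete. We add that the same count of
signs handles the smaller threshold.

\begin{proposition}
Theorem~\ref{thm:main} remains true if $\evocut$ uses $\theta=\theta_T$.
\end{proposition}

\begin{proof}
Only the bound on $\Ph_v[F]$ needs a new proof. Since (c) fails with probability at
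most $1/10$, it suffices to show that (a) fails with probability at most $2/5$. Let
$Q=\sum_{t<T}\phi(S_t)$ and $r=\sqrt{TL}$.

Suppose that $L\ge16$. On $F$ we have $Q\ge T\theta_T=2r$, so $Z\ge3r/2$ or
$Q-Z\ge r/2$. By~\eqref{eq:mgf} with $\lambda=3r/(2T)$ and Markov's inequality, the
first event has probability at most $e^{-L/8}$. By Proposition~\ref{prop:density},
the conditional density of $U_{t+1}$ given $U_1,\ldots,U_t$ is
$\mu(S_t^u)/\mu(S_t)$. By Proposition~\ref{prop:sign}, the conditional mean of
$\sigma(U_{t+1})$ is therefore $\phi(S_t)$. So the $T$ differences
$\sigma(U_{t+1})-\phi(S_t)$ are orthogonal, each with second moment at most $1$,
and $\Eh_v[(Z-Q)^2]\le T$. The second event thus has probability at most
$4T/r^2=4/L$. Altogether, $\Ph_v[F]\le e^{-2}+1/4<2/5$.

Suppose instead that $\mu(V)<M:=e^{16}$. Every positive conductance exceeds $1/M$,
so $Q\ge T/M$ on $F$, and~\eqref{eq:cond} gives $\Ph_v[F]\le M\theta_T/\sqrt2$. If
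$\theta_T\le1/(2M)$, this is less than $2/5$. Otherwise every set has conductance
at most $1<2M\theta_T=O(\phi^{1/2}\log^{1/2}n)$, so (a) always holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACL}
R.~Andersen, F.~Chung, and K.~Lang.
Local graph partitioning using PageRank vectors.
In {\em Proc.\ FOCS}, 2006.

\bibitem{AOPT}
R.~Andersen, S.~Oveis Gharan, Y.~Peres, and L.~Trevisan.
Almost optimal local graph clustering using evolving sets.
{\em J.\ ACM}, 63(2), 2016.

\bibitem{AP}
R.~Andersen and Y.~Peres.
Finding sparse cuts locally using evolving sets.
In {\em Proc.\ STOC}, 2009. Statement numbers refer to arXiv:0811.3779.

\bibitem{CKL}
S.~O. Chan, T.~C. Kwok, and L.~C. Lau.
Random walks and evolving sets: faster convergences and limitations.
In {\em Proc.\ SODA}, 2017. arXiv:1507.02069.

\bibitem{CWY}
G.~Cui, Z.~Wei, and M.~Yang.
Accelerating the local push primitive for PageRank computation.
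arXiv:2609.12076, 2026.

\bibitem{DM}
B.~De~Meyer.
The maximal variation of a bounded martingale and the central limit theorem.
{\em Ann.\ Inst.\ H.\ Poincar\'e Probab.\ Statist.}, 34(1):49--59, 1998.

\bibitem{DF}
P.~Diaconis and J.~A. Fill.
Strong stationary times via a new form of duality.
{\em Ann.\ Probab.}, 18(4):1483--1522, 1990.

\bibitem{LXYZ}
R.-H. Li, Q.~Xu, Y.~Yang, and J.~Zhou.
Nearly optimal personalized PageRank computation.
arXiv:2610.06959, 2026.

\bibitem{MZ}
J.-F. Mertens and S.~Zamir.
The maximal variation of a bounded martingale.
{\em Israel J.\ Math.}, 27:252--276, 1977.

\bibitem{MP}
B.~Morris and Y.~Peres.
Evolving sets, mixing and heat kernel bounds.
{\em Probab.\ Theory Related Fields}, 133:245--266, 2005.

\bibitem{Ney}
A.~Neyman.
The maximal variation of martingales of probabilities and repeated games with
incomplete information.
arXiv:1208.3164, 2012.

\bibitem{OT}
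S.~Oveis Gharan and L.~Trevisan.
Approximating the expansion profile and almost optimal local graph clustering.
In {\em Proc.\ FOCS}, 2012. arXiv:1204.2021.

\bibitem{San}
F.~Sandomirskiy.
Repeated games of incomplete information with large sets of states.
arXiv:1205.6791, 2012.

\bibitem{ST}
D.~A. Spielman and S.-H. Teng.
A local clustering algorithm for massive graphs and its application to nearly
linear time graph partitioning.
{\em SIAM J.\ Comput.}, 42(1):1--26, 2013.

\bibitem{Zhou}
B.~Zhou.
Accelerated local algorithms for personalized and regularized PageRank.
arXiv:2609.14918, 2026.

\end{thebibliography}

\end{document}
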